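\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Radial Limit Formulas for $g_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In response to a question of Rhoades, Jang and L\"obrich computed radial limits of the universal mock theta function $g_3$ after subtracting explicit modular forms. We give a short proof of their main theorem that uses no bilateral series, Appell--Lerch sums, or modular transformations. The finite sum in the theorem nearly solves the $q$-difference equation of $g_3$, and comparing Laurent coefficients shows that this is enough. We also correct the choice of a square root in the statement and recover their two other radial limit theorems.
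\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's last letter to Hardy describes mock theta functions by their behavior at roots of unity. Along the radius to any one root of unity, such a function stays within a bounded distance of a modular form, yet no modular form serves for all roots of unity at once. Rhoades proposed to make this explicit for the universal mock theta functions $g_2$ and
\[
g_3(x,q):=\sum_{n\geq 1}\frac{q^{n(n-1)}}{(x,q/x;q)_n}.
\]
The product notation is recalled in Section 3, and we put $\zeta_k^h:=e^{2\pi ih/k}$.

\begin{quest}[Rhoades \cite{rh}]\label{rq}
Can the growth of $g_3(\zeta_b^aq^A,q^B)$ at every root of unity be removed by subtracting a modular form from a finite list, and what are the resulting radial limits?
\end{quest}

For the rank generating function, which corresponds to $A=0$ and $B=1$, Folsom, Ono, and Rhoades \cite{for} found the limits at the roots of unity where the summands have poles. Zudilin \cite{zud} gave an elementary proof for Ramanujan's function $f(q)$ by completing it to a bilateral series. Further examples were treated with bilateral series in \cite{bklmr,mor} (see \cite{mor2} for a recent account), and Bringmann and Rolen \cite{br} used an identity from \cite{mor} to answer the question for $g_2$.

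The main theorem of Jang and L\"obrich (\cite{jl}, Theorem 2.2; we always refer to the arXiv version) gives the limit for every specialization of $g_3$ at every root of unity where the summands have poles. Their proof evaluates a bilateral series by an entry of the Lost Notebook (\cite{lost}, Entry 3.4.7) and applies Zwegers' shifting formula \cite{zwe} to the resulting Appell--Lerch sum. The term left over is handled by analogy with Lemma 4.2 of \cite{br}, which rests on the transformation laws of $\eta$ and $\vartheta$ at an arbitrary cusp. Finally, one has to pass to the limit in the infinite tail of the bilateral series.

The proof given here needs none of these steps. We subtract from $g_3$ both the modular form and the finite sum that is claimed to be the limit, and then clear a denominator. The result is a holomorphic function $G$ on $\C^*:=\C\setminus\{0\}$ for which $G(qx)+xG(x)$ is an explicit product. We bound the Laurent coefficients of this product, and they in turn bound those of $G$. The only $q$-series identities that we quote are Jacobi's triple product and the Durfee rectangle identity.

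Proving an identity by matching functional equations and residues is a classical technique, used by Atkin and Swinnerton-Dyer \cite{asd} and, for $g_3$ itself, by Hickerson \cite{hic}. Our Lemma \ref{stab} is a quantitative version of its uniqueness step. The idea that the tail of a bilateral series satisfies the expected functional equation up to a product term appears in Mortenson's work (\cite{mor}, Section 5). What we add is to truncate the tail and to estimate the solution of the equation instead of computing it.

Section 2 contains the statements. In Section 3 we derive two functional equations and the coefficient estimate, and in Section 4 we prove the theorems.

\section{Statement of Results}

Fix integers $a,A,h\geq0$ and $b,B,k\geq 1$ with $(a,b)=(h,k)=1$. If $b=1$, suppose that $B\nmid A$, so that $\zeta_b^aq^A$ is never an integral power of $q^B$ for $0<|q|<1$. Every limit $q\to\zeta_k^h$ is taken along the radius $q=\zeta_k^he^{-t}$, $t\to0^+$. The two arguments of $g_3(\zeta_b^aq^A,q^B)$ then tend to
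\[
\omega:=\zeta_b^a\zeta_k^{hA}\qquad\text{and}\qquad \xi:=\zeta_k^{hB},
\]
and $\xi$ has order $k':=k/(k,B)$. Some summand has a pole in the limit exactly when $\omega^{k'}=1$. This is equivalent to the pair of conditions $b\mid k$ and $(k,B)\mid \frac{ak}{b}+Ah$, which is written $\frac hk\in\mathcal{Q}_{a,b,A,B}$ in \cite{jl}.

We begin with this case. For an integer $L\geq0$ and for $s^2=q$, define
\begin{align*}
U_L(x,q)&:=-x^{-1}+x^{-2}\sum_{n=1}^{L}(q/x;q)_{n-1}(x;q)_n\,q^n,\\
M(x,s)&:=\frac{(q;q)_\infty^2\,j(s,q)^2}{x\,j(sx,q)^2\,j(x,q)},
\end{align*}
where $j(x,q):=(x,q/x,q;q)_\infty$. On the radius $q^{Bk'}$ is positive, so $(q^{B/2})^{k'}$ is real for both branches of the square root $q^{B/2}$ of $q^B$. We call a branch \emph{admissible} if $(q^{B/2})^{k'}<0$. Both branches are admissible if $k'$ is even, and exactly one is if $k'$ is odd.

\begin{thm}[cf.~\cite{jl}, Theorem 2.2]\label{pole}
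If $\omega^{k'}=1$ and $q^{B/2}$ is admissible, then
\begin{multline*}
\lim_{q\to\zeta_k^h}\Big(g_3(\zeta_b^aq^A,q^B)-M(\zeta_b^aq^A,q^{B/2})\Big)\\
=-\omega^{-1}+\omega^{-2}\sum_{n=1}^{k'}(\xi/\omega;\xi)_{n-1}(\omega;\xi)_n\,\xi^n .
\end{multline*}
More precisely, for every integer $m\geq1$ we have, along the radius,
\begin{equation}\label{expansion}
g_3(\zeta_b^aq^A,q^B)-M(\zeta_b^aq^A,q^{B/2})=U_{mk'}(\zeta_b^aq^A,q^B)+O(t^{2m}).
\end{equation}
\end{thm}

Equation \eqref{expansion} is a precise form of the asymptotic expansion mentioned in \cite{jl}, Remark 2.3. The statement in \cite{jl} allows either square root. This has to be corrected when $k'$ is odd, because the formula holds only in the cases covered by Theorem \ref{pole}.

\begin{prop}\label{sign}
If $\omega^{k'}=1$ and $q^{B/2}$ is not admissible, then the left hand side of \eqref{expansion} either is undefined on the whole radius or tends to infinity.
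\end{prop}

\begin{rem}
The correction excludes no values of $a,b,A,B,h,k$, since an admissible branch always exists. It adds at most one function to the list in Question \ref{rq}.
\end{rem}

For completeness, we also prove the other two theorems of \cite{jl}. For a root of unity $y$ with $|1-y^{k'}|>1$, let
\[
S(y):=\frac{1}{1-|1-y^{k'}|^{-2}}\sum_{n=1}^{k'}\frac{\xi^{n(n-1)}}{(y,\xi/y;\xi)_n}.
\]
Note that $|1-\omega^{k'}|^2=2-2\cos\big(2\pi k'(\frac ab+\frac{Ah}{k})\big)$. This exceeds $1$ exactly when the fractional part of $k'(\frac ab+\frac{Ah}{k})$ lies in $(\frac16,\frac56)$.

\begin{thm}[\cite{jl}, Theorem 2.5]\label{conv}
If $|1-\omega^{k'}|>1$, then
\[
\lim_{q\to\zeta_k^h}g_3(\zeta_b^aq^A,q^B)=S(\omega).
\]
\end{thm}

\begin{thm}[cf.~\cite{jl}, Theorem 2.6]\label{kang}
If $|1-\omega^{k'}|<1$ and $3\nmid k'$, then
\[
\lim_{q\to\zeta_k^h}\left(g_3(\zeta_b^aq^A,q^B)-\frac{3(q^{3B};q^{3B})_\infty^3}{(q^B;q^B)_\infty\, j(\zeta_b^{3a}q^{3A},q^{3B})}\right)=-S(\zeta_3\omega)-S(\zeta_3^2\omega).
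\]
\end{thm}

\begin{rem}
The constant $3$ in the numerator is printed as $3i$ in \cite{jl}. Its value is forced by the residue at $x=1$ in \eqref{kangid} below.
\end{rem}

\section{Notation and Basic Formulas}

In this section $q$ is fixed, with $0<|q|<1$, and we often omit it from the notation. We write $(x)_n=(x;q)_n:=\prod_{0\leq i<n}(1-xq^i)$ and $(x_1,\dots,x_r;q)_n:=(x_1)_n\cdots(x_r)_n$. The product $j$ satisfies $j(qx,q)=-x^{-1}j(x,q)$. The two identities that we quote are
\begin{equation}\label{classical}
j(x,q)=\sum_{n\in\Z}(-x)^nq^{\frac{n(n-1)}2}
\qquad\text{and}\qquad
\sum_{n\geq1}\frac{q^{n(n-1)}}{(q)_{n-1}(q)_n}=\frac1{(q)_\infty}
\end{equation}
(see \cite{and}, Theorem 2.8 and Corollary 2.6). The second one counts partitions by the largest $(n-1)\times n$ rectangle in their diagram.

After multiplication by $(x,q/x;q)_\infty$, the series for $g_3$ converges locally uniformly on $\C^*$. Hence $g_3$ is holomorphic there apart from at most simple poles in $q^{\Z}$. By \eqref{classical} and the definition of $M$,
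\begin{equation}\label{res}
\lim_{x\to1}(1-x)g_3(x)=\frac{1}{(q)_\infty}=\lim_{x\to1}(1-x)M(x,s).
\end{equation}

The first of the following functional equations is well known (see \cite{gm}). The second says that $U_L$ satisfies it up to a product.

\begin{lem}\label{feq}
For every $L\geq0$,
\begin{align}
g_3(qx)+x^3g_3(x)&=-x-x^2,\label{feqg}\\
U_L(qx)+x^3U_L(x)&=-x-x^2+\Big(x-\frac1{qx}\Big)(qx,1/x;q)_L.\label{feqU}
\end{align}
\end{lem}

\begin{proof}
Both sums telescope. Let $T_n(x)$ be the $n$th summand of $g_3$, and put
\[
V_n:=\frac{(x^3-x)\,q^{n(n+1)}}{(x)_{n+1}(q/x)_n}.
\]
Then
\[
\frac{T_n(qx)+x^3T_n(x)}{T_n(x)}=\frac{q^n-x}{1-xq^n}+x^3
=(x^3-x)\Big(1-\frac{q^n}{x}-\frac{q^{2n}}{1-xq^n}\Big)=\frac{V_{n-1}-V_n}{T_n(x)}.
\]
Since $V_0=-x-x^2$ and $V_n\to0$, we get \eqref{feqg}.

Equation \eqref{feqU} is clear for $L=0$. In passing from $L=n-1$ to $L=n$, its left and right hand sides increase by $(qx,1/x;q)_{n-1}$ times
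\[
\frac{q^{n}(1-xq^n)}{q^2x^2}-x^2q^n\Big(1-\frac{q^{n-1}}x\Big)
\quad\text{and}\quad
\Big(x-\frac1{qx}\Big)\Big((1-xq^n)\Big(1-\frac{q^{n-1}}x\Big)-1\Big),
\]
respectively. Both expressions equal $q^n\big(x-\frac1{qx}\big)\big(q^{n-1}-x-\frac1{qx}\big)$.
\end{proof}

Given $\eps>0$, we measure a holomorphic function $F(x)=\sum_{n\in\Z}c_nx^n$ on $\C^*$ by the finite quantity
\[
\|F\|:=\sum_{n\in\Z}|c_n|e^{\eps|n|}.
\]
Clearly $\|F_1F_2\|\leq\|F_1\|\,\|F_2\|$, and $|F(x)|\leq\|F\|$ for $e^{-\eps}\leq|x|\leq e^{\eps}$.

\begin{lem}\label{stab}
If $G$ is holomorphic on $\C^*$ and $P(x):=G(qx)+xG(x)$, then
\[
\|G\|\leq\frac{\|P\|}{1-e^{-\eps}}.
\]
\end{lem}

\begin{proof}
The Laurent coefficients $c_n$ of $G$ and $p_n$ of $P$ satisfy $p_n=q^nc_n+c_{n-1}$. As $|q|<1$, it follows that
\[
|c_n|\leq|p_n|+|c_{n-1}|\quad(n\leq0),\qquad |c_n|\leq|p_{n+1}|+|c_{n+1}|\quad(n\geq1).
\]
Multiplying by $e^{\eps|n|}$ and summing over $n$ gives $\|G\|\leq\|P\|+e^{-\eps}\|G\|$.
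\end{proof}

\section{Proofs, Case by Case}

From now on $q$ denotes the second argument of $g_3$, which was $q^B$ in Section 2. Put $N:=k'$ and $\alpha:=A/B$. After rescaling $t$, we have to study $g_3(x_t,q)$ for
\[
q=\xi e^{-t},\qquad x_t:=\omega e^{-\alpha t},\qquad t\to0^+.
\]
Implied constants do not depend on $t$ or on the summation index $n$. Since $\xi$ has order $N$,
\begin{equation}\label{cyc}
(x;\xi)_N=1-x^N.
\end{equation}

\subsection{Vanishing denominators}
Suppose that $\omega^N=1$. An admissible square root of $q$ has the form $s=\sigma e^{-t/2}$, where $\sigma^2=\xi$ and $\sigma^N=-1$. We use the norm $\|\cdot\|$ with $\eps:=\sqrt t\leq 1$. By \eqref{classical},
\[
\theta(x):=j(sx,q)=\sum_{n\in\Z}\chi(n)\phi(n\eps)x^n,
\qquad \chi(n):=(-1)^n\sigma^{n^2},\quad\phi(u):=e^{-u^2/2}.
\]
Admissibility enters only through its consequence $\chi(n+N)=\chi(n)$.

\begin{lem}\label{theta}
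As $t\to0^+$, we have
\begin{itemize}
\item[(i)] $\|(1-x^N)^r\theta\|\ll\eps^{r-1}$ for each fixed integer $r\geq0$,
\item[(ii)] $\eps\,|\theta(x_t)|\to\sqrt{2\pi/N}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Because $\chi$ has period $N$, the $n$th coefficient of $(1-x^N)^r\theta$ is $\chi(n)$ times an $r$th difference of $\phi$ with step $N\eps$. By the mean value theorem, this difference equals $(N\eps)^r\phi^{(r)}(u)$ for some $u=n\eps+O(1)$. Since $\phi^{(r)}(u)\ll e^{-2|u|}$, the norm is $\ll\eps^r\sum_n e^{-\eps|n|}\ll\eps^{r-1}$.

(ii) Completing the square gives
\[
\eps\,\theta(x_t)=e^{\alpha^2t/2}\sum_{c\bmod N}\chi(c)\omega^c\sum_{n\equiv c\bmod N}\eps\,\phi\big((n+\alpha)\eps\big).
\]
Each inner sum is a Riemann sum tending to $\frac1N\int_\R\phi=\sqrt{2\pi}/N$. The remaining Gauss sum satisfies
\[
\Big|\sum_{c\bmod N}\chi(c)\omega^c\Big|^2=\sum_{d\bmod N}\chi(d)\omega^d\sum_{c\bmod N}\xi^{cd}=N.\qedhere
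\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pole}]
Let $L=mN$ and
\[
G(x):=x\,\theta(x)^2\big(g_3(x)-M(x,s)-U_L(x)\big).
\]
We have $\theta(qx)^2=\theta(x)^2/(qx^2)$, and therefore $M(qx,s)=-x^3M(x,s)$. Lemma \ref{feq} now yields
\begin{equation}\label{key}
G(qx)+xG(x)=P(x):=\Big(\frac1{qx^2}-1\Big)\cdot(qx)_L\,\theta(x)\cdot(1/x)_L\,\theta(x).
\end{equation}
The factor $\theta^2$ cancels against the denominator of $M$, so $G$ can have poles only in $q^\Z$. By \eqref{res} it has none at $x=1$, and then by \eqref{key} it has none at all. Thus Lemma \ref{stab} applies to $G$.

To estimate $P$, split each of $(qx)_L$ and $(1/x)_L$ into $m$ blocks of $N$ consecutive factors. By \eqref{cyc}, a block differs from $1-x^N$, respectively $-x^{-N}(1-x^N)$, by a Laurent polynomial of norm $O(t)=O(\eps^2)$. Multiplying out and using Lemma \ref{theta} (i), we obtain
\[
\|(qx)_L\,\theta\|,\ \|(1/x)_L\,\theta\|\ll\sum_{r=0}^m\eps^{2(m-r)}\eps^{r-1}\ll\eps^{m-1}.
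\]
Hence $\|P\|\ll\eps^{2m-2}$, and Lemma \ref{stab} gives $|G(x_t)|\leq\|G\|\ll\eps^{2m-3}$ for small $t$. By Lemma \ref{theta} (ii) we have $|x_t\theta(x_t)^2|\gg\eps^{-2}$, so
\begin{equation}\label{final}
g_3(x_t)-M(x_t,s)-U_{mN}(x_t)\ll t^{m-\frac12}.
\end{equation}
The case $m=1$ proves the limit formula.

For \eqref{expansion}, apply \eqref{final} with $2m+1$ in place of $m$. By \eqref{cyc}, each of the finitely many summands of $U_{(2m+1)N}(x_t)$ with $n>mN$ contains $2m$ blocks of size $O(t)$, and can be moved into the error term.
\end{proof}

\subsection{Geometric convergence}
We sum the limiting series as in \cite{jl}, and justify the passage to the limit by dominated convergence.

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\lambda:=|1-\omega^N|^2>1$, and for $n\geq1$ put $y:=q^{nN}\in(0,1]$. By \eqref{cyc}, the summands of $g_3$ satisfy
\[
\frac{T_{n+N}(x_t)}{T_n(x_t)}=\frac{y^2q^{N(N-1)}}{(x_tq^n,q^{n+1}/x_t;q)_N}=\frac{y^2+O(t)}{|1-\omega^Ny|^2+O(t)}.
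\]
Here $|1-\omega^Ny|^2=(1-y)^2+\lambda y\geq\max(\frac34,\lambda y)$. So the ratio has modulus at most $\lambda^{-1}+O(t)$ uniformly in $n$, and it tends to $\lambda^{-1}$ for each fixed $n$. The series is therefore dominated by a geometric one for small $t$, and its termwise limit is $S(\omega)$.
\end{proof}

\subsection{Averaging over third roots of unity}
As in \cite{jl}, the last theorem follows from an identity of Kang (\cite{kang}, Theorem 1.3), namely
\begin{equation}\label{kangid}
g_3(x)+g_3(\zeta_3x)+g_3(\zeta_3^2x)=\frac{3(q^3;q^3)_\infty^3}{(q)_\infty\,j(x^3,q^3)}.
\end{equation}
This identity is itself a quick consequence of Section 3.

\begin{proof}[Proof of \eqref{kangid} and Theorem \ref{kang}]
The difference of the two sides of \eqref{kangid} is invariant under $x\mapsto\zeta_3x$. It therefore equals $K(x^3)$ for a meromorphic function $K$ on $\C^*$ whose poles lie in $q^{3\Z}$. Equation \eqref{feqg} gives $K(q^3y)+yK(y)=0$. By \eqref{res}, $K$ has no pole at $1$, and hence none at all. Lemma \ref{stab}, with $q^3$ in place of $q$, shows that $K=0$.

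Under the hypotheses of the theorem, $|\arg\omega^N|<\pi/3$ and $\zeta_3^N\neq1$. Thus $|1-(\zeta_3^\ell\omega)^N|>1$ for $\ell=1,2$, and Theorem \ref{conv} gives $g_3(\zeta_3^\ell x_t)\to S(\zeta_3^\ell\omega)$. It remains to put $x=x_t$ in \eqref{kangid}.
\end{proof}

\subsection{Discussion of the square root}
We finish by showing that admissibility is necessary. None of the proofs above depends on this.

\begin{proof}[Proof of Proposition \ref{sign}]
We first claim that for fixed $r\in\Z$ and $\beta\in\R$,
\begin{equation}\label{sine}
\frac{|j(q^re^{-\beta t},q)|}{t\,|(q)_\infty|^3}\longrightarrow\frac N\pi\Big|\sin\frac{\pi\beta}N\Big|.
\end{equation}
Since $j(qx,q)=-x^{-1}j(x,q)$, we may take $r=0$. Then
\[
\frac{j(e^{-\beta t},q)}{(q)_\infty^3}=(1-e^{-\beta t})\prod_{n\geq1}\left(1-\frac{4\sinh^2(\beta t/2)\,q^n}{(1-q^n)^2}\right).
\]
The factors with $N\nmid n$ are $1+O(t^2e^{-nt})$, so their product tends to $1$. A factor with $N\mid n$ equals $1-\sinh^2(\beta t/2)/\sinh^2(nt/2)$, which is $1+O(n^{-2})$ and tends to $1-\beta^2/n^2$. Euler's product for the sine now gives \eqref{sine}.

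In the situation of the proposition $N$ is odd, and the given square root is $-s$ with $s$ admissible. From $(-s)^N=e^{-Nt/2}$ we get $-s=q^{(1-N)/2}e^{-Nt/2}$. Choose $r$ with $\omega=\xi^r$, so that $x_t=q^re^{-\beta t}$ with $\beta=\alpha-r$. Since $x_t\notin q^\Z$ and $q^N=e^{-Nt}$, we have $\beta\notin N\Z$.

If $\cos(\pi\beta/N)=0$, then $-sx_t\in q^\Z$, and $M(x_t,-s)$ is undefined for all $t$. Otherwise \eqref{sine} and Lemma \ref{theta} (ii), the latter used also with $\omega=1$ and $\alpha=0$, show that
\[
\left|\frac{j(-s,q)}{j(-sx_t,q)}\right|^2\longrightarrow\frac1{\cos^2(\pi\beta/N)}>1,
\qquad
\left|\frac{j(s,q)}{j(sx_t,q)}\right|^2\longrightarrow1.
\]
The remaining factor $(q)_\infty^2/(x_tj(x_t,q))$ is common to $M(x_t,-s)$ and $M(x_t,s)$, and by \eqref{sine} its modulus is $\gg 1/(t|(q)_\infty|)$. This tends to infinity, because $(q)_\infty=j(q,q^3)\ll t^{-1/2}$ by \eqref{classical}. Hence $M(x_t,-s)-M(x_t,s)\to\infty$, whereas $g_3(x_t)-M(x_t,s)$ is bounded by Theorem \ref{pole}.
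\end{proof}

For example, as $q\to1$ the difference $g_3(q,q^4)-M(q,-q^2)$ tends to $-1$, while $g_3(q,q^4)-M(q,q^2)$ is unbounded.

\begin{thebibliography}{99}

\bibitem{and} G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{lost} G.~E. Andrews and B.~C. Berndt, \emph{Ramanujan's Lost Notebook, Part II}, Springer, 2009.

\bibitem{asd} A.~O.~L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

\bibitem{bklmr} J. Bajpai, S. Kimport, J. Liang, D. Ma, and J. Ricci, \emph{Bilateral series and Ramanujan's radial limits}, Proc. Amer. Math. Soc. \textbf{143} (2015), 479--492.

\bibitem{br} K. Bringmann and L. Rolen, \emph{Radial limits of mock theta functions}, Res. Math. Sci. \textbf{2} (2015); arXiv:1409.3782.

\bibitem{for} A. Folsom, K. Ono, and R.~C. Rhoades, \emph{Mock theta functions and quantum modular forms}, Forum Math. Pi \textbf{1} (2013), e2.

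\bibitem{gm} B. Gordon and R.~J. McIntosh, \emph{A survey of classical mock theta functions}, in: Partitions, $q$-Series, and Modular Forms, Dev. Math. \textbf{23}, Springer, 2012, 95--144.

\bibitem{hic} D. Hickerson, \emph{A proof of the mock theta conjectures}, Invent. Math. \textbf{94} (1988), 639--660.

\bibitem{jl} M.-J. Jang and S. L\"obrich, \emph{Radial limits of the universal mock theta function $g_3$}, Proc. Amer. Math. Soc. \textbf{145} (2017), no.~3; arXiv:1504.05365.

\bibitem{kang} S.-Y. Kang, \emph{Mock Jacobi forms in basic hypergeometric series}, Compos. Math. \textbf{145} (2009), 553--565.

\bibitem{mor} E.~T. Mortenson, \emph{Ramanujan's radial limits and mixed mock modular bilateral $q$-hypergeometric series}, Proc. Edinb. Math. Soc. (2016), 787--799; arXiv:1309.4162.

\bibitem{mor2} E.~T. Mortenson, \emph{The tale of a universal mock theta function of Gordon and McIntosh and a generating function arising from certain two-color partitions}, arXiv:2612.23174.

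\bibitem{rh} R.~C. Rhoades, \emph{On Ramanujan's definition of mock theta function}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 7592--7594.

\bibitem{zud} W. Zudilin, \emph{On three theorems of Folsom, Ono and Rhoades}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1471--1476.

\bibitem{zwe} S. Zwegers, \emph{Mock Theta Functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
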